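# Exact Dynamic Exponents of the Two-Dimensional Gauge Glass Model at Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the two correlation times that Nikolaou and Wallin found in Monte Carlo simulations of the two-dimensional gauge glass. The correlation time of the order parameter lies between constant multiples of $\chi_{\rm SG}T^{-3/2}$ and $L^2T^{-3/2}$. The standard static scaling $\chi_{\rm SG}\sim L^2$ therefore gives the exact relation $z=2+3/(2\nu)$. For the Villain interaction we prove this relation with no static assumption. The phase slip time is at least $c\,e^{c/T}$, except for an exponentially small fraction of samples, and it is at most $CL^{12}\exp[(2\pi\ln L+C)/T]$ for every sample. The two times are thus rigorously distinct, and the barrier exponent is exactly $\psi=0$. We do not prove that $T_c=0$.

## I. Introduction

Whether a disordered superconductor in a magnetic field has zero resistance depends on how slowly its vortices move [1]. In two dimensions the expected answer is that they freeze only at $T=0$, with a correlation length $\xi\sim T^{-\nu}$ [2]. The measurable consequences of such a transition are set by its correlation times. We determine the exponents of these times for the gauge glass (GG), the XY model with uniformly random phase shifts.

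Most static studies of this model find $T_c=0$ and $1/\nu$ between about $0.36$ and $0.45$ [3–6], although $T_c\approx0.22$ has also been reported [7]. The dynamics is less well understood. Barriers have long been expected to grow at most logarithmically [2], and Hyman *et al.* found a roughly Arrhenius resistance [8]. Holme and Olsson observed a barrier proportional to $\ln L$ [9], whereas Tang argued that it is bounded [6]. Effective temperature dependent dynamic exponents were measured in Ref. [10].

The closest earlier work is that of Nikolaou and Wallin [3], who found numerical evidence for two diverging times at fixed $L^{1/\nu}T$. The shorter one governs the order parameter and was fitted by $L^z$ with $z=2.7\pm0.2$. The longer one governs the resistance. Their data for it were compatible with each of the forms $L^z$, $\exp(KL^\psi/T)$ and $\exp(K\ln L/T)$. We know of no later determination of either asymptotic form, and of no rigorous result on either time.

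Here we treat the same Hamiltonian, moves and observables analytically. We show that $z$ is fixed by $\nu$, and that the longer time is activated with $\psi=0$.

Several ingredients have precedents. Diffusion of the global phase is known to give a time proportional to the volume in ordered systems [11]. Bounding a relaxation time from below by a susceptibility is classical [12]. Winding bottlenecks have been treated rigorously for the XY chain [13], and we use the path method of Ref. [14]. Lemma 2 starts from the known fact that one reversed bond is marginally stable in the square lattice ferromagnet [15].

Section II defines the model. Section III defines the two times and states the theorems. Section IV proves the static estimates, and Sec. V derives the dynamic results from them. Section VI discusses the consequences and what remains open.

## II. Model and Monte Carlo dynamics

Consider an $L\times L$ torus with $N=L^2$ sites and $2N$ links $e=(i,j)$, oriented along $+x$ or $+y$. Let $S_x$ and $S_y$ be the two seams, each consisting of the $L$ links that cross one boundary. The Hamiltonian is

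$$
H=-\sum_e\cos u_e,\qquad u_e=\theta_i-\theta_j-A_e-\Delta_x1_{S_x}(e)-\Delta_y1_{S_y}(e). \tag{1}
$$

The $A_e$ are independent and uniform in $[0,2\pi)$. The twists $\Delta_x,\Delta_y$ fluctuate unless we specify periodic boundary conditions (PBC), where they are zero. We write $X=(\theta,\Delta_x,\Delta_y)$, and $\mu(X)\propto e^{-\beta H}$ for the Gibbs density on the torus of all these angles.

Thermal and disorder averages are denoted by $\langle\cdots\rangle$ and $[\cdots]$. Throughout, $T=1/\beta\le1$ and $L\ge4$ is even. The letters $c,C$ denote positive constants independent of $L$, $T$ and $A$.

A move adds a uniform random number $\delta\in(-\pi,\pi)$ to one coordinate $a$ of $X$. It is accepted with probability $1/(1+e^{\beta\Delta H})$. These are the moves of Ref. [3]. Our only change is to replace sweeps by independent Poisson clocks of rate one. The generator $\mathcal L$ is reversible, with Dirichlet form $\mathcal E=\sum_a\mathcal E_a$, where

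$$
\mathcal E_a(F)=\frac12\int dX\int_{-\pi}^{\pi}\frac{d\delta}{2\pi}\,\frac{\mu\mu'}{\mu+\mu'}\,|F'-F|^2. \tag{2}
$$

Primes denote values after the move. The weight $\mu\mu'/(\mu+\mu')$ lies between $\frac12\min(\mu,\mu')$ and $\min(\mu,\mu')$.

We need three elementary facts. First, $\partial^2H/\partial\theta_j^2\le4$. The conditional density $p$ of $\theta_j$, given all other coordinates, therefore obeys $p(s)\ge p_{\max}e^{-2\beta(s-s_0)^2}$ around its maximum $s_0$. Normalization gives

$$
p_{\max}\le C\sqrt\beta. \tag{3}
$$

Second, write $u=DX-A$ with $D$ linear. The kernel of $D$ consists of the global rotations. Its range is the $(N+1)$-dimensional space of curl-free link fields. Let $P$ be the orthogonal projection onto this range, and let $Q=1-P$. By lattice symmetry,

$$
P_{ee}=\frac{N+1}{2N}>\frac12. \tag{4}
$$

Third, let $r(k)$ be the resistance between two sites a distance $k$ apart along an axis, on the torus of unit resistors. Summing its Fourier representation over the transverse momentum gives

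$$
r(k)=\frac1L\sum_{q\ne0}(1-\cos kq)\frac{\coth(La_q/2)}{\sinh a_q},\qquad \cosh a_q=2-\cos q,
$$

where $q=2\pi m/L\in(-\pi,\pi]$. Here $1/\sinh a_q=1/|q|+O(1)$ and $\coth(La_q/2)=1+O(e^{-c|m|})$. The partial sums of $\sum_m m^{-1}\cos mx$ are at least $-1$, so

$$
r(k)=\sum_{m=1}^{L/2}\frac{1-\cos(2\pi km/L)}{\pi m}+O(1)\le\frac1\pi\ln L+C. \tag{5}
$$

## III. Calculated quantities and scaling relations

Let $\Psi=\sum_je^{i\theta_j}$. Following Ref. [3], define

$$
G(t)=\int_{-t}^{t}dt'\left[\frac{\langle\mathrm{Re}\Psi(t')\,\mathrm{Re}\Psi(0)\rangle}{\langle(\mathrm{Re}\Psi)^2\rangle}\right],\qquad \tau_G=\tfrac12G(\infty). \tag{6}
$$

By rotation invariance and reversibility, the ratio in brackets equals $(\Psi,e^{|t'|\mathcal L}\Psi)/(\Psi,\Psi)$, where $(F_1,F_2)=\langle\bar F_1F_2\rangle$. The glass susceptibility is

$$
\chi_{\rm SG}=N^{-1}[\mathrm{tr}\,\Gamma^2],\qquad \Gamma_{jk}=\langle e^{-i\theta_j+i\theta_k}\rangle.
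$$

For the resistance we follow $\Delta_x$ on the real line. The Kubo resistance of a sample, and its phase slip time, are

$$
R=\lim_{t\to\infty}\frac{\langle(\Delta_x(t)-\Delta_x(0))^2\rangle}{2Tt},\qquad \tau_R=\frac1{TR}.
$$

This is the time that collapses the long time resistance data in Ref. [3]. We use the standard variational formula [16]

$$
\tau_R^{-1}=\min_f\mathcal E(\Delta_x+f), \tag{7}
$$

where $f$ runs over square integrable functions periodic in all coordinates.

To verify it, note that $\mathcal L$ has a spectral gap at finite $L$, because $\mu$ is bounded above and below. The drift $\mathcal L\Delta_x$ is periodic and has mean zero, so there is a periodic $f_0$ with $\mathcal L(\Delta_x+f_0)=0$. This equation makes $f_0$ the minimizer. It also makes $\Delta_x+f_0$ a martingale whose increments have variance $2t\,\mathcal E(\Delta_x+f_0)$. The stationary term $f_0$ does not affect the limit $t\to\infty$.

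**Theorem 1 (order parameter).** *With fluctuating twists or with PBC,*

$$
c\,\chi_{\rm SG}\,T^{-3/2}\le\tau_G\le C\,L^2T^{-3/2}. \tag{8}
$$

*In every sample the normalized autocorrelation function is at most* $\exp(-cT^{3/2}t/L^2)$.

**Theorem 2 (phase slips).** *(a) For every sample,*

$$
\tau_R\le CL^{12}\exp\frac{2\pi\ln L+C}{T}. \tag{9}
$$

*(b) There is an $L_0$ such that for $L\ge L_0$, outside a set of samples of probability at most $L2^{-L}$,*

$$
\tau_R\ge c\,e^{c/T}\quad\text{for all }T\le1. \tag{10}
$$

*Moreover, $T[R]\le C(e^{-c/T}+L2^{-L})$.*

**Theorem 3 (Villain interaction).** *Replace $-\cos u$ by the Villain potential. There are $T_0,c_0>0$ such that for $T\le T_0$ and $L\le e^{c_0/T}$,*

$$
c\,L^2T^{-3/2}\le\tau_G\le C\,L^2T^{-3/2}. \tag{11}
$$

Now let $T\to0$ with $L^{1/\nu}T$ fixed, so that $L^2T^{-3/2}\propto L^{2+3/(2\nu)}$. Theorem 1 gives $z\le2+3/(2\nu)$ unconditionally. Static scaling at a zero temperature transition asserts that $\chi_{\rm SG}\ge cL^2$ in this limit. This is the statement $\eta=0$, and the measured value is $\eta=0.0\pm0.1$ [5]. It implies

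$$
z=2+\frac{3}{2\nu}. \tag{12}
$$

For the Villain interaction, Theorem 3 gives Eq. (12) for every $\nu>0$ without this input.

In the same limit Theorem 2 gives, with probability tending to one,

$$
\frac cT\le\ln\tau_R\le\frac{2\pi\nu\ln(1/T)+C}{T}, \tag{13}
$$

where the constants may now depend on the scaling line. If $\nu\ge1$, the same bounds hold for $1/(T[R])$. In the activated form $\tau_R\sim\exp(C/T^{1+\nu\psi})$, Eq. (13) forces $\psi=0$. No scaling hypothesis enters this conclusion.

## IV. Results for static quantities

### A. Local fields

As a function of one phase, $H=\text{const}-h_j\cos(\theta_j-s_0)$, where $h_j\ge0$ and $s_0$ depend on the other coordinates. Small local fields are known to be depleted in vector spin glasses [17]. We need a bound valid in every sample.

**Lemma 1.** *For every sample and both boundary conditions, $\mu(h_j\le1/64)\le8e^{-\beta/32}$, and*

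$$
\mathcal E_j(e^{i\theta_j})\le CT^{3/2}. \tag{14}
$$

*Proof.* Suppose $h_j\le1/64$. Any rotation of $\theta_j$ then costs at most $1/32$. Let $k$ be a neighbor of $j$. As $\theta_j$ is rotated by $0,\pi/2,\pi,3\pi/2$, the torque $\partial H/\partial\theta_k$ takes the values $b\pm\sin u$ and $b\pm\cos u$. Here $u$ belongs to the link joining $j$ and $k$, and $b$ is fixed.

One of these four values has modulus at least $1/\sqrt2$. Since $\partial^2H/\partial\theta_k^2\le4$, a further rotation of $\theta_k$ by one of $\pm1/(4\sqrt2)$ gains at least $1/16$. Thus one of eight fixed translations of $X$ lowers $H$ by at least $1/32$. Translations preserve $dX$, which proves the first claim.

Next, measure $s\in(-\pi,\pi]$ from $s_0$. By Eq. (3), $p(s)\le C\sqrt\beta\exp(-2\beta h_js^2/\pi^2)$. Using $\min(p,p')\le\sqrt{pp'}$, the conditional value of $\mathcal E_j(e^{i\theta_j})$ is at most

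$$
C\sqrt\beta\iint ds\,ds'\,(s^2+s'^2)\,e^{-\beta h_j(s^2+s'^2)/\pi^2}\le C\sqrt\beta\,(\beta h_j)^{-2}.
$$

It is also at most 2. Use the first bound when $h_j>1/64$ and the second otherwise. ∎

### B. The cost of a vortex hop

A vortex crosses the link $e$ when $u_e$ passes through $\pi$. Call a plaquette *regular* if the oriented sum of $A$ around it is at distance at least $\pi/144$ from $\pi$, modulo $2\pi$. Call a link *good* if it borders a regular plaquette. Let $\rho_e$ be the equilibrium probability density of $u_e$.

**Lemma 2.** *There are $g>0$ and $L_0$ such that, for $L\ge L_0$ and every good link $e$, any configuration with $u_e=\pi$ has energy at least $g$ above the ground state. Furthermore,*

$$
\rho_e(\pi)\le C\sqrt\beta\,e^{-\beta g}. \tag{15}
$$

*Proof.* Put $\gamma=P1_e/P_{ee}$ and choose $Y$ with $DY=\gamma$. By Eq. (4),

$$
\gamma_e=1,\qquad\sum_{f\ne e}\gamma_f^2=\frac1{P_{ee}}-1<1. \tag{16}
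$$

Up to terms of order $1/N$ from the twists, $P_{ef}$ is the current through $f$ when a unit current is fed across $e$ in the resistor network. On the infinite lattice the nearest neighbor and diagonal resistances are $1/2$ and $2/\pi$ [18]. On the other three links of a plaquette bordering $e$, the values $|\gamma_f|$ therefore tend to $1-2/\pi$, $1-2/\pi$ and $4/\pi-1$ as $L\to\infty$. For $L\ge L_0$ all three exceed $1/4$.

Suppose $u_e=\pi$. The oriented sum of $u$ around a plaquette equals minus that of $A$. Hence one of the other three links $f_0$ of the regular plaquette has $u_{f_0}$ at distance at least $\pi/432$ from $2\pi\mathbb Z$. For $0<t\le1$,

$$
\begin{aligned}
&\tfrac12\{H(X+tY)+H(X-tY)\}-H(X)=\sum_f\cos u_f\,(1-\cos t\gamma_f)\\
&\quad\le-(1-\cos t)+\frac{t^2}{2}\sum_{f\ne e}\gamma_f^2-(1-\cos u_{f_0})(1-\cos t\gamma_{f_0})\\
&\quad\le\frac{t^4}{24}-\Big(1-\cos\frac{\pi}{432}\Big)\Big(1-\cos\frac t4\Big).
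\end{aligned}
$$

Fix $t$ small enough that the last expression is negative, and call it $-g$. This proves the energy statement.

On the hypersurface $u_e=\pi$ we now have $\mu(X)\le e^{-\beta g}\sqrt{\mu(X+tY)\mu(X-tY)}$. The translations by $\pm tY$ carry this hypersurface onto $u_e=\pi\pm t$ and preserve its measure. By the Cauchy–Schwarz inequality,

$$
\rho_e(\pi)\le e^{-\beta g}\sqrt{\rho_e(\pi+t)\rho_e(\pi-t)}.
$$

Finally, $\rho_e\le C\sqrt\beta$ everywhere by Eq. (3). ∎

The next lemma shows that a phase slip cannot avoid the good links.

**Lemma 3.** *Except with probability at most $L2^{-L}$, there is a link field $m$, supported on good links, with $|m_e|\le2/L$ and $m\cdot DX=-\Delta_x$ for all $X$.*

*Proof.* Number the rows of plaquettes $0,\dots,L-1$. The fluxes in rows $1,\dots,L-1$ are independent and uniform, so these plaquettes are independently irregular with probability $1/144$. Let $n(p)$ be the least number of regular plaquettes, endpoints included, on a nearest neighbor path within these rows from row 1 to $p$.

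Suppose $n(p)<L/2$ somewhere in row $L-1$. Then some self-avoiding path of $L-1$ plaquettes starts in row 1 and contains at least $L/2$ irregular ones. This has probability at most $L\,3^L\,2^L\,144^{-L/2}=L2^{-L}$.

Otherwise set $k(p)=\min\{2n(p)/L,1\}$ on these rows and $k=0$ on row 0. Extend $k$ so that it increases by 1 under translation by $L$ in the $y$ direction. Neighboring values differ by at most $2/L$, and they differ only if one of the two plaquettes is regular.

Let $m_e$ be the value of $k$ on the left of $e$ minus its value on the right. This field has zero divergence. Its sum over $S_x$ is 1, and its sum over $S_y$ is 0. Hence $m\cdot DX=-\Delta_x$. ∎

### C. The cost of a complete phase slip

**Lemma 4.** *There are $L$ piecewise linear paths $Y_s$, $0\le s\le L$, independent of $A$, with the following properties. Each starts at $0$ and ends at the translation $\Delta_x\to\Delta_x-2\pi$. For every $A$ and $X$, at least one of them satisfies*

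$$
\max_sH(X+Y_s)-H(X)\le B_L:=2\pi\ln L+C. \tag{17}
$$

*Each has length at most $CL^4$ in the norm $\|Y\|_*=4\sum_j|Y_j|+L(|Y_x|+|Y_y|)$, where $Y_x,Y_y$ are the twist components.*

*Proof.* List the links of $S_x$ in cyclic order as $e_1,\dots,e_L$. The $L$ paths correspond to the $L$ choices of the first link. For $k\le s\le k+1$ put

$$
n_s=1_{e_1}+\dots+1_{e_k}+(s-k)1_{e_{k+1}}.
$$

Define $Y_s$ by $DY_s=2\pi Pn_s$, with the phase at one fixed site left unchanged. Since $n_L=1_{S_x}$ is in the range of $D$, the endpoint is as claimed.

Modulo $2\pi$, the shift $2\pi Pn_s$ equals $-2\pi Qn_s$ on all links except at most one. With $J_e=\sin u_e$, Taylor's formula gives

$$
H(X+Y_s)-H(X)\le2-2\pi J\cdot Qn_s+2\pi^2|Qn_s|^2. \tag{18}
$$

The numbers $\sigma_k=-2\pi J\cdot Q1_{e_k}$ sum to zero, because $Q1_{S_x}=0$. Start the cyclic order just after a maximum of their partial sums. Then all partial sums are nonpositive, and so is the term linear in $J$ in Eq. (18).

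The curl of $n_k$ is a pair of opposite unit charges a distance $k$ apart on the dual torus, and $Qn_k$ is the field of least norm with this curl. Thus $|Qn_k|^2=r(k)$. Convexity between integer values of $s$, together with Eq. (5), proves Eq. (17).

Finally, the entries of $P$ have modulus at most 1. Summing $2\pi P1_e$ along lattice paths of length at most $2L$ shows that each component of $dY_s/ds$ is at most $4\pi L$ in modulus. This gives the length bound. ∎

## V. Results for dynamic quantities

### A. Upper bound on $\tau_G$

Call $F$ *charged* if it is multiplied by $e^{i\alpha}$ when all phases are rotated by $\alpha$. The function $\Psi$ is charged, and $\mathcal L$ preserves the space of charged functions. By the spectral theorem it suffices to prove, for charged $F$ with $\|F\|=1$ in $L^2(\mu)$, that

$$
\mathcal E(F)\ge cT^{3/2}/N. \tag{19}
$$

Let $F_o$ be the conditional expectation of $F$ given the twists and the phases on the odd sublattice. Define $F_e$ likewise with the even sublattice. Both are charged.

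The phases on one sublattice are conditionally independent. The Efron–Stein inequality [19], which bounds a variance by the sum of the single-variable variances, therefore gives

$$
\|F-F_o\|^2+\|F-F_e\|^2\le\sum_j\langle\mathrm{Var}_jF\rangle\le4\pi C\sqrt\beta\,\mathcal E(F)=:\lambda^2. \tag{20}
$$

The second step uses $pp'/(p+p')\ge pp'/(2p_{\max})$ and Eq. (3). Hence $\|F_o-F_e\|\le\sqrt2\lambda$ and $\|F_o\|\ge1-\lambda$.

Let $X^\epsilon$ be $X$ with all even phases rotated by $\epsilon=\sqrt{T/2N}$. Then $F_o(X^\epsilon)=F_o(X)$ and $F_e(X^\epsilon)=e^{i\epsilon}F_e(X)$, so

$$
(e^{i\epsilon}-1)F_o(X)=e^{i\epsilon}(F_o-F_e)(X)-(F_o-F_e)(X^\epsilon). \tag{21}
$$

Take $L^2$ norms with the weight $\omega(X)=\min\{\mu(X),\mu(X^\epsilon)\}$. The right side has norm at most $2\sqrt2\lambda$.

For the left side, fix the odd phases and the twists. The relative entropy between the conditional law of the even phases and its rotation is the conditional mean of $\beta\{H(X^\epsilon)-H(X)\}$. The term linear in $\epsilon$ has mean zero, and each of the $2N$ links contributes at most $\epsilon^2/2$ to the remainder. The relative entropy is thus at most $\beta N\epsilon^2=1/2$.

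Pinsker's inequality [19] bounds the total variation distance by the square root of half the relative entropy, which here is at most $1/2$. So $\omega$ retains at least half of the conditional mass. Since $F_o$ depends only on the fixed variables, $\int\omega|F_o|^2\ge\frac12\|F_o\|^2$.

With $|e^{i\epsilon}-1|\ge2\epsilon/\pi$, Eq. (21) now yields $\epsilon(1-\lambda)\le2\pi\lambda$. Hence $\lambda\ge\epsilon/7$, and Eq. (20) gives Eq. (19).

### B. Lower bound on $\tau_G$

A gauge transformation preserves the distribution of $A$. It replaces $\Psi$ by $\Psi_v=\sum_jv_je^{i\theta_j}$ with $|v_j|=1$. We may therefore also average over independent uniform phases $v_j$.

We have $(\Psi_w,\Psi_v)=w^*\Gamma v$ for any vector $w$. For any trial function $F$, the Cauchy–Schwarz inequality for $\mathcal E$ gives

$$
\tau(A,v):=\frac{(\Psi_v,(-\mathcal L)^{-1}\Psi_v)}{(\Psi_v,\Psi_v)}\ge\frac{|(F,\Psi_v)|^2}{\mathcal E(F)\;v^*\Gamma v}. \tag{22}
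$$

For a positive semidefinite matrix $M$, the quantity $v^*Mv$ has mean $\mathrm{tr}M$. Its second moment is $(\mathrm{tr}M)^2+\sum_{j\ne k}|M_{jk}|^2\le2(\mathrm{tr}M)^2$. The Paley–Zygmund and Markov inequalities then show that, with probability at least $\frac18-\frac1{16}$ over $v$,

$$
v^*Mv\ge\tfrac12\mathrm{tr}M\quad\text{and}\quad v^*\Gamma v\le16N. \tag{23}
$$

Choose $F=\Psi_{\Gamma v}$. Then $(F,\Psi_v)=v^*\Gamma^2v$, and Lemma 1 gives $\mathcal E(F)\le CT^{3/2}v^*\Gamma^2v$. By Eqs. (22) and (23) with $M=\Gamma^2$, the average of $\tau(A,v)$ over $v$ is at least $cT^{-3/2}\mathrm{tr}\,\Gamma^2/N$. Averaging over $A$ completes the proof of Theorem 1. ∎

### C. Upper bound on $\tau_R$

The energy is 1-Lipschitz in the norm $\|\cdot\|_*$. Cut each path of Lemma 4 into $n_1\le CL^4$ pieces of length at most 1. Carry out each piece by changing the $N+2$ coordinates one at a time.

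Perform each coordinate change $y$ in two moves, first by $\zeta$ and then by $y-\zeta$, with $\zeta$ uniform in $(-1/L,1/L)$. This gives $n\le CL^6$ allowed moves $X_l\to X_{l+1}$, in which each coordinate is used $2n_1$ times. If the path is chosen for $X$ as in Lemma 4, then $H(X_l)\le H(X)+B_L+2$ for every $l$.

For $F=\Delta_x+f$ with $f$ periodic, the increments of $F$ along the path sum to $-2\pi$. Hence

$$
4\pi^2\le n\sum_l|F(X_{l+1})-F(X_l)|^2. \tag{24}
$$

Average over $X$ with weight $\mu$, and over the variables $\zeta$. Treat separately the $L$ sets of $X$ assigned to the $L$ paths.

On each set, the change of variables from $(X,\zeta)$ to $X_l$ and the size of the move has unit Jacobian. The density of $\zeta$ is $L/2$, and

$$
\mu(X)\le e^{\beta(B_L+2)}\min\{\mu(X_l),\mu(X_{l+1})\}.
$$

By Eq. (2), a move of coordinate $a$ contributes at most $4\pi Le^{\beta(B_L+2)}\mathcal E_a(F)$ to the average of the sum. Adding all moves and all $L$ paths gives

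$$
4\pi^2\le n\cdot2n_1\cdot L\cdot4\pi L\,e^{\beta(B_L+2)}\mathcal E(F)\le CL^{12}e^{\beta(B_L+2)}\mathcal E(F).
$$

Equation (7) now proves Theorem 2(a). ∎

### D. Lower bound on $\tau_R$

Let $\hat u_e\in(-\pi,\pi]$ be $u_e$ reduced modulo $2\pi$. With $m$ from Lemma 3, insert in Eq. (7) the trial function

$$
F=\Delta_x+\sum_em_e\hat u_e. \tag{25}
$$

Since $m\cdot DX=-\Delta_x$, this function is locally constant. It jumps only when a good link passes through $\pi$, and then by $2\pi|m_e|\le4\pi/L$.

Monte Carlo moves are finite jumps, so they need not visit $u_e=\pi$. We say that a move *crosses* $e$ if $u_e=\pi$ somewhere on the straight segment between its endpoints. We claim that, for any coordinate on which $u_e$ depends,

$$
\int dX\int\frac{d\delta}{2\pi}\min(\mu,\mu')\,1\{\text{the move crosses }e\}\le2\pi\{\rho_e(\pi)+\rho_e(\pi)^{1/3}\}. \tag{26}
$$

Fix the other coordinates. As a function of the moving coordinate $s$, the density is $w(s)=w_0e^{\kappa\cos(s-s_0)}$ with $\kappa\ge0$. Let $s_*$ be the point where $u_e=\pi$. There are two cases.

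If the segment avoids the minimum of $w$, then $w$ is unimodal on it, and $\min(\mu,\mu')\le w(s_*)$.

If the segment contains the minimum, one endpoint lies within $\pi/2$ of it, because $|\delta|<\pi$. Then $\min(\mu,\mu')\le w_0$. Also $w(s_*)\ge w_0e^{-\kappa}$ and $\int w\,ds\ge w_0e^{\kappa/2}$, so $w_0\le w(s_*)^{1/3}(\int w\,ds)^{2/3}$.

Integration over the other coordinates turns $w(s_*)$ into $\rho_e(\pi)$ and $\int w\,ds$ into 1. Hölder's inequality then gives Eq. (26). For a good link, Lemma 2 bounds its right side by $Ce^{-\beta g/4}$.

A move of coordinate $a$ affects $\ell_a$ links, with $\ell_a=4$ for a phase and $\ell_a=L$ for a twist. It crosses each at most once. Thus $|F'-F|^2$ is at most $(4\pi/L)^2\ell_a$ times the number of good links crossed. Since $\sum_a\ell_a^2=18L^2$,

$$
\tau_R^{-1}\le\mathcal E(F)\le\frac{C}{L^2}\sum_a\ell_a^2\,e^{-\beta g/4}\le Ce^{-\beta g/4}.
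$$

For the exceptional samples of Lemma 3, taking $f=0$ in Eq. (7) gives $TR\le\pi^2/6$. This proves Theorem 2(b). ∎

### E. The Villain interaction

The Villain potential [20] is defined by $e^{-\beta V(u)}=\sum_ne^{-\beta(u+2\pi n)^2/2}$. It satisfies $V''\le1$, which is the only property of the cosine used in Eq. (3) and Sec. V A. This proves the upper bound in Eq. (11). For the lower bound we construct a trial function that uses the freezing of the vortices.

Keep the integers $n_e$ as variables and put $U=u+2\pi n$, with weight $e^{-\beta|U|^2/2}$. The spin wave part $PU$ is a centered Gaussian vector with covariance $TP$. It is independent of the vortex part $W=QU$, which takes discrete values with weights $e^{-\beta|W|^2/2}$.

If $|W_e|>2$, one of the allowed translations $W\to W\mp2\pi Q1_e$ lowers $|W|^2/2$ by at least $4\pi-\pi^2>2$. This is the usual Coulomb glass stability argument [21]. Together with the Gaussian tail bound, it shows that

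$$
\max_e|(PU)_e|\le\tfrac1{10},\qquad\max_e|W_e|\le2, \tag{27}
$$

except with probability at most $\varepsilon=8Ne^{-\beta/200}$. When Eq. (27) holds, $U=\hat u$.

Let $\Omega$ be the set of $X$ for which $\hat u$ satisfies Eq. (27). Choose $c_0=1/4800$, so that $N^5\varepsilon\le8e^{-\beta/400}$. On $\Omega$, the term $U=\hat u$ supplies at least half of $\mu(X)$ when $T_0$ is small, since all other terms change its weight by a factor at most $(1+Ce^{-6\beta})^{2N}$.

*A move within $\Omega$ leaves $W$ unchanged.* Indeed, $U'-U$ is supported on the links of the moved coordinate. Each such link has an endpoint $k$ that touches no other of these links. The divergence of $U'-U$ at $k$ equals that of $P(U'-U)$, so the entry on this link has modulus at most $0.8$. It is congruent to $\pm\delta$ modulo $2\pi$, and hence equal to it. Therefore $U'-U$ lies in the range of $D$.

Let $\Gamma^W$ be the correlation matrix conditioned on $W$. If $\ell$ is the signed indicator of a path from $j$ to $k$ that avoids the seams, then $|\Gamma^W_{jk}|=\exp(-T|P\ell|^2/2)$. Here $|P\ell|^2$ is the resistance between $j$ and $k$ plus a twist contribution of at most 2.

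Resistance satisfies the triangle inequality, so Eq. (5) and $T\ln L\le c_0$ give $|\Gamma^W_{jk}|\ge c$. The matrix $M=\langle(\Gamma^W)^2\rangle$ thus has $\mathrm{tr}M\ge cN^2$.

Take

$$
F=1_\Omega\sum_k(\Gamma^Wv)_k\,e^{i\theta_k},\qquad W=Q\hat u.
$$

Since $|F|\le N^2$ and $|\Psi_v|\le N$,

$$
(F,\Psi_v)=v^*Mv+O(N^3\varepsilon). \tag{28}
$$

Moves with an endpoint outside $\Omega$ contribute at most $CN^5\varepsilon$ to $\mathcal E(F)$. Within $\Omega$, twist moves leave $F$ unchanged, and a move of $\theta_j$ has $|F'-F|^2\le|(\Gamma^Wv)_j|^2\delta^2$.

For such a move, the geometric mean of the two Gaussian weights equals $e^{-\beta\delta^2/2}$ times the weight at their midpoint. Integrate over the midpoint at fixed $W$, and use $\int\delta^2e^{-\beta\delta^2/2}d\delta=\sqrt{2\pi}\,T^{3/2}$. This gives

$$
\mathcal E(F)\le CT^{3/2}v^*Mv+CN^5\varepsilon. \tag{29}
$$

On the event (23), the error terms in Eqs. (28) and (29) are negligible for small $T_0$. Equation (22) then gives $\tau(A,v)\ge cNT^{-3/2}$. Averaging over $v$ and $A$ proves Theorem 3. ∎

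## VI. Discussion and conclusions

The value $1/\nu=0.36\pm0.03$ of Ref. [3], inserted in Eq. (12), gives $z=2.54\pm0.05$. The value $1/\nu=0.39$ used in their dynamic runs gives $z=2.585$. Both lie within the measured $2.7\pm0.2$, but the upper part of that interval is excluded as an asymptotic exponent.

The bounds also control the whole function $G(t)$. Suppose $\chi_{\rm SG}\ge cL^2$, and put $\tau_0=L^2T^{-3/2}$. The function $G$ is increasing and concave, and $G(t)\le2t$. By Theorem 1 it approaches a limit of order $\tau_0$ exponentially on the scale $\tau_0$. Hence $G(t)$ is within constant factors of $\min(t,\tau_0)$ at all times, in agreement with the observed data collapse.

The physical interpretation is that the shorter time measures free rotation of the global phase. A fraction of order $\sqrt T$ of the moves is accepted, and each changes one phase by about $\sqrt T$. The mean phase then has a diffusion constant of order $T^{3/2}/L^2$, and no barrier is involved. Theorem 3 shows that, for the Villain interaction, this time keeps growing as $L^2$ far beyond any length $T^{-\nu}$. It does not saturate at $\xi^z$.

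The exponent $z$ also depends on the update rule. For heat bath updates the factor $\sqrt\beta$ disappears from Eq. (20), and the right side of Eq. (14) becomes $CT$. The same proof then gives $z=2+1/\nu$. Repeating the simulation with heat bath moves would test this directly.

For the longer time, Theorem 2 excludes both the power law $L^z$ and the form $\exp(KL^\psi/T)$ with $\psi\ne0$. Of the three candidates in Ref. [3], only $\exp(K\ln L/T)$ survives, and it requires $K\le2\pi$. The fitted value was $K\approx0.56$. The ratio $\tau_R/\tau_G$ diverges faster than any power of $1/T$ along every scaling line.

Lemmas 2–4 give the corresponding statement about the energy landscape. A continuous phase slip changes the function (25) by $2\pi$, so it must take a good link through $\pi$. For all but a fraction $L2^{-L}$ of the samples, the barrier above the ground state therefore lies between $g$ and $2\pi\ln L+C$.

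Several questions remain open. We have not proved that $T_c=0$ or computed $\nu$. For the cosine interaction, equality in Eq. (12) uses the static input $\chi_{\rm SG}\ge cL^2$, although Theorems 1 and 2 themselves are unconditional. We have not decided between a logarithmic barrier [9] and a bounded one [6]. Finally, the constants $g$ and $c_0$ obtained here are very small, so they establish the asymptotic forms without estimating the actual activation energy.
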